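\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\mc}{\mathcal C}
\newcommand{\mk}{\mathcal K}

\begin{document}

\title[Generating sets containing a transvection]{A short proof of the
  diameter bound for classical groups with generating sets containing a
  transvection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
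  Babai conjectured that every connected Cayley graph of a non-abelian
  finite simple group $G$ has diameter $(\log|G|)^{O(1)}$. Garonzi,
  Halasi and Somlai confirmed this for linear, symplectic and unitary
  groups over $\FF q$ when the generating set contains a transvection
  and $q\neq 9,81$ is odd, and Eberhard removed the restrictions on
  $q$. We give a short proof for all odd $q$, with the bound
  $n^7(\log q)^{O(1)}$ in dimension $n$. It does not use the
  transvection graph, and it needs a product theorem and a
  classification of subgroups only in dimension two.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ generate a finite group $G$. In the Cayley graph $\Cay(G,X)$,
each $g\in G$ is joined to the elements $gx^{\pm1}$ with $x\in X$, so
the diameter of this graph is the least $k$ for which the words of
length at most $k$ in $X\cup X^{-1}$ cover $G$. Write $\diam(G)$ for
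the largest diameter that occurs as $X$ varies. The central problem
about this quantity is due to Babai.

\begin{conj}[{\cite[Conjecture 1.7]{BS}}]
  Non-abelian finite simple groups satisfy
  $\diam(G)\leq(\log|G|)^{O(1)}$.
\end{conj}

Groups of dimension two were the first to be settled, by Helfgott over
prime fields and by Dinai over all finite fields.

\begin{thm}[Helfgott \cite{Helfgott}, Dinai \cite{Dinai}]\label{thm:SL2}
  There is an absolute constant $c$ such that
  $\diam(\SL(2,r))=O((\log r)^c)$ for every prime power $r$.
\end{thm}

The product theorem of Pyber and Szab\'o \cite{PS} and of Breuillard,
Green and Tao \cite{BGT} extends this to all simple groups of Lie type
of bounded rank. For a recent account of the open problem in unbounded
rank, see \cite{EMST}.

More is known when $X$ contains a transvection. Halasi \cite{Halasi}
obtained the bound $O(n^{14}(\log p)^c)$ for $\SL(n,p)$ with $p$
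prime. Garonzi, Halasi and Somlai \cite[Theorem 1.5]{GHS} then proved
the bound $(n\log q)^{O(1)}$ for the linear, symplectic and unitary
groups on $\FF q^n$ with $q$ odd, apart from some cases with $q=9$ or
$81$. Their proof studies cycles in a graph whose vertices are
transvections. It identifies subgroups by Wagner's classification of
irreducible groups generated by transvections, and applies the product
theorem to them. Eberhard \cite{Eberhard} avoided many of their
calculations and covered every $q$, as well as orthogonal groups in
characteristic two. He also works with the transvection graph and the
product theorem, together with Kantor's classification and a vanishing
theorem for first cohomology.

Our purpose is to give a much shorter proof of the theorem of Garonzi,
Halasi and Somlai, in the following form.

\begin{thm}\label{thm:main}
  Let $q$ be odd, let $V=\FF q^n$, and let $G$ be $\SL(V)$, $\Sp(V)$ or
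  $\SU(V)$. If a generating set $X$ of $G$ contains a transvection,
  then
  \[
    \diam(\Cay(G,X))=O\big(n^7(\log q)^{c+3}\big),
  \]
  where $c$ is the constant of Theorem \ref{thm:SL2}.
\end{thm}

\begin{rem}
  The values $q=9$ and $q=81$ are included. Taking full preimages gives
  the same bound for any generating set of $G/Z(G)$ that contains the
  image of a transvection. We divide by $2$, so we do not recover
  Eberhard's results for even $q$.
\end{rem}

The given transvection $t$ lies in the centre of a Heisenberg group
$Q\leq G$. For a typical conjugate $s$ of $t$, the group
$\langle t,s\rangle$ embeds in $\SL(2,q)$ and contains its central
involution, which Theorem \ref{thm:SL2} expresses as a short word in
$t$ and $s$. The main observation is that \emph{the product of two such
involutions lies in $Q$}. As $Q/Z(Q)$ is a vector space, we only need
enough short elements to span it, and a dimension count supplies
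them. Conjugation by $Q$ then yields the class of $t$. Besides Theorem
\ref{thm:SL2} and textbook facts, we quote Dickson's theorem on two
transvections in $\SL(2,q)$ and, for the usual last step from a
conjugacy class to the whole group, a theorem of Liebeck and
Shalev. Both are also used in \cite{GHS}.

Several ingredients are borrowed. Applying Theorem \ref{thm:SL2} to a
pair of transvections is an idea of \cite{Halasi}, and it is combined
with Dickson's theorem in \cite{GHS}. Our weight is the weight of a
$2$-cycle from \cite{GHS}, written as a trace as in \cite{Eberhard}.
Lemma \ref{lem:span} applies the chain argument of \cite{Halasi} to a
tensor square over the prime field, and is a linear form of escape from
subvarieties \cite{EMO,Helfgott}. The structure of $Q$ is classical.
Constructing $Q$ from a transvection is also a step in the recognition
algorithms of Kantor and Seress \cite{KS}, which concern straight-line
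programs rather than word length.

\section{Preliminaries}

For $Y\subset\langle X\rangle$, let $\ell_X(Y)$ be the least $k$ such
that each element of $Y$ is a word of length at most $k$ in
$X\cup X^{-1}$. The \emph{length} of an element $g$ is
$\ell_X(g)=\ell_X(\{g\})$. All implied constants are absolute.

We fix $G$ and $X$ as in Theorem \ref{thm:main} and a transvection
$t=1+T\in X$, and we write $q=p^d$ with $p$ prime. Put $q_0=\sqrt q$ in
the unitary case and $q_0=q$ otherwise, and let
$\bar\lambda=\lambda^{q_0}$ for $\lambda\in\FF q$. If $n=2$, then
$G\cong\SL(2,q_0)$ and Theorem \ref{thm:SL2} applies. So we assume that
$n\geq3$. Then $G$ is quasisimple and $|Z(G)|\leq n$. We refer to
\cite{Taylor} for these and other basic facts on classical groups.

\subsection{Forms and transvections}

In the symplectic and unitary cases we take the invariant form $f$ to
be linear in the second variable, with $f(v,u)=-\overline{f(u,v)}$. (A
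hermitian form acquires this property when multiplied by a scalar
$\lambda\neq0$ with $\bar\lambda=-\lambda$.) The transvections of $G$
are then the maps $v\mapsto v+\lambda f(u,v)u$ with $u\neq0$ isotropic
and $\lambda\in\FF{q_0}^\times$. After rescaling $f$ we have
$Tv=f(e_1,v)e_1$ for an isotropic vector $e_1$. Choose an isotropic
$e_n$ with $f(e_1,e_n)=1$ and a basis $e_2,\ldots,e_{n-1}$ of
$\langle e_1,e_n\rangle^\perp$. Then $T$ is the matrix unit
$E_{1n}$. In the linear case, choose any basis in which $T=E_{1n}$. We
call such bases \emph{adapted}. Elements of $C_G(t)$ carry adapted
bases to adapted bases.

Let $W=\langle e_2,\ldots,e_{n-1}\rangle$. We regard $\SL(2,q)$ as
acting on $\langle e_1,e_n\rangle$ and fixing $W$ pointwise, so that
$\SL(2,q_0)\leq G$. Its diagonal elements are
\[
  h(\mu)=\operatorname{diag}(\mu,1,\ldots,1,\mu^{-1}).
\]
Put $\mc=\{gTg^{-1}:g\in G\}$, and define the \emph{weight} of
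$S\in\End(V)$ by
\[
  w(S)=\tr(ST)=S_{n1}.
\]
Conjugating $T$ by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\SL(2,q_0)$
shows that $-E_{n1}\in\mc$. This matrix has weight $-1$.

\subsection{The Heisenberg group}

For a row $a\in W^*$, a column $b\in W$ and $\gamma\in\FF q$, put
\[
  x(a,b,\gamma)=\begin{pmatrix}1&a&\gamma\\0&1_W&b\\0&0&1\end{pmatrix}.
\]
Let $Q$ be the group of those matrices of this shape which belong to
$G$. In the linear case they all do. In the other cases the condition
is that the last column be orthogonal to the middle columns and to
itself, that is,
\begin{equation}\label{eq:Q}
  a=f(b,\cdot)\quad\text{and}\quad\gamma-\bar\gamma=f(b,b).
\end{equation}
Every $b\in W$ occurs, since we may take $\gamma=f(b,b)/2$. Define
$\pi:Q\to W^*\oplus W$ by $\pi(x(a,b,\gamma))=(a,b)$, and let
$R=\{1+\gamma T:\gamma\in\FF{q_0}\}$.

\begin{lem}\label{lem:Q}\leavevmode
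  \begin{enumerate}
  \item The map $\pi$ is a homomorphism with kernel $R$, and $R$ is
    central in $Q$.
  \item If $\mu\in\FF{q_0}^\times$, then $h(\mu)$ normalises $Q$, and
    $\pi(h(\mu)xh(\mu)^{-1})=\mu\,\pi(x)$ for $x\in Q$.
  \item Every element of $R$ is a commutator of two elements of $Q$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Parts (1) and (2) follow from \eqref{eq:Q} and the identities
  \begin{align*}
    x(a,b,\gamma)\,x(a',b',\gamma')&=x(a+a',b+b',\gamma+\gamma'+ab'),\\
    h(\mu)\,x(a,b,\gamma)\,h(\mu)^{-1}&=x(\mu a,\mu b,\mu^2\gamma).
  \end{align*}
  The commutator of the two factors in the first line is
  $1+(ab'-a'b)T$. Let $\delta\in\FF{q_0}$, and recall that $W\neq0$. In
  the linear case take $ab'=\delta$ and $a'=0$. Otherwise $f$ is
  non-degenerate on $W$, so we can take $f(b,b')=\delta/2$, and then
  $ab'-a'b=f(b,b')+\overline{f(b,b')}=\delta$.
\end{proof}

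\subsection{Conjugating by short words}

Put $N=n^4d^2$.

\begin{lem}\label{lem:span}
  Let $S\in\mc$.
  \begin{enumerate}
  \item Let $\beta$ be a biadditive map from $\End(V)\times\End(V)$ to
    an $\FF p$-space. Then the $\FF p$-span of
    $\{\beta(A,A):A\in\mc\}$ is already spanned by the values at
    $A=gSg^{-1}$ with $\ell_X(g)\leq N$.
  \item There is a $g\in G$ with $\ell_X(g)\leq N$ and
    $w(gSg^{-1})\neq0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The group $G$ acts by conjugation on
  $\End(V)\otimes_{\FF p}\End(V)$, which has dimension $N$ over
  $\FF p$. Let $M_j$ be the $\FF p$-span of the images of $S\otimes S$
  under the elements of length at most $j$. These subspaces increase
  with $j$, so $M_j=M_{j+1}$ for some $j\leq N$. Then $M_j$ is
  invariant under $X$, hence under $G$, and so it contains $A\otimes A$
  for every $A\in\mc$. Applying the linear map induced by $\beta$ gives
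  (1). For (2), take $\beta(A,B)=w(A)w(B)$ and recall that $\mc$
  contains a matrix of weight $-1$.
\end{proof}

\section{Groups generated by two transvections}

In this section we locate the group generated by $t$ and a conjugate
of $t$, and we find diagonalisable elements of small length in it.

\subsection{Determining the position of a pair}

Let $\rho:\End(V)\to W^*\oplus W$ be the linear map which sends $S$ to
the pair formed by the row $(-S_{nj})_{1<j<n}$ and the column
$(S_{i1})_{1<i<n}$.

\begin{lem}\label{lem:position}
  Let $S\in\mc$ have weight $w\neq0$. Then $w\in\FF{q_0}$, and there is
  a unique $x_S\in Q$ with $S=w\,x_SE_{n1}x_S^{-1}$. Moreover,
  $\rho(S)=w\,\pi(x_S)$.
\end{lem}
\begin{proof}
  For $x=x(a,b,\gamma)$, multiplying the last column of $x$ by the
  first row of $x^{-1}$ gives
  \begin{equation}\label{eq:conj}
    xE_{n1}x^{-1}=\begin{pmatrix}\gamma\\b\\1\end{pmatrix}
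    \begin{pmatrix}1&-a&ab-\gamma\end{pmatrix}.
  \end{equation}
  Any matrix of rank one and trace zero whose $(n,1)$ entry is $1$ has
  this form for a unique triple $(a,b,\gamma)$. We apply this to $S/w$
  and read off $\rho(S)=(wa,wb)$. In the linear case we are done.

  In the other cases write $S=gTg^{-1}$, so that
  $Sv=f(ge_1,v)\,ge_1$. The image of $S$ is spanned by
  $u=\gamma e_1+b+e_n$, so $ge_1=\nu u$ with $\nu\neq0$. Hence $u$ is
  isotropic, and the last row of $S$ is $\nu\bar\nu f(u,\cdot)$.
  Evaluating this row at $e_1$ gives $w=-\nu\bar\nu\in\FF{q_0}$, and
  evaluating it on $W$ then gives $a=f(b,\cdot)$. Thus \eqref{eq:Q}
  holds and $x\in Q$.
\end{proof}

\subsection{Dickson's theorem}

\begin{thm}[Dickson, see {\cite[Chapter 2, Theorem 8.4]{Gorenstein}}]
  \label{thm:Dickson}
  Let $w\in\FF q^\times$, where $q$ is a power of the odd prime $p$,
  and let $H$ be generated by
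  $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$. Then
  either $H=\SL(2,\FF p(w))$, or $\FF p(w)=\FF9$ and $|H|=120$.
\end{thm}

Call $S\in\mc$ \emph{good} if $w(S)\neq0$ and $S=gTg^{-1}$ for some $g$
of length at most $N$. For such an $S$, put
$h_S(\mu)=x_Sh(\mu)x_S^{-1}$.

\begin{lem}\label{lem:torus}
  There is an $L=O(N(\log q)^c)$ with the following property. If $S$ is
  good, and $\mu=-1$ or $\mu\in\FF p^\times\cdot w(S)^{p+1}$, then
  $\ell_X(h_S(\mu))\leq L$.
\end{lem}
\begin{proof}
  Let $w=w(S)$, and let $H=\langle1+E_{1n},1+wE_{n1}\rangle$ be the
  group in Theorem \ref{thm:Dickson}. Conjugation by $x_S$ carries its
  two generators to $t$ and $1+S$, which have length at most $2N+1$. So
  it suffices to write $h(\mu)$ as a word of length $O((\log q)^c)$ in
  the generators of $H$. If $H=\SL(2,\FF p(w))$, then Theorem
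  \ref{thm:SL2} does this. Otherwise $p=3$ and $w^4=\pm1$, so
  $\mu=\pm1$. In that case $H$ has order $120$, so it has bounded
  diameter and contains $h(-1)$, the only involution of $\SL(2,q)$.
\end{proof}

\section{The proof of the main theorem}

By Lemma \ref{lem:span}(2) there is a good element $S_0=g_0Tg_0^{-1}$,
where $\ell_X(g_0)\leq N$. We replace our basis by its image under
$x_{S_0}$. The new basis is adapted and the weights are unchanged, but
now
\[
  S_0=w_0E_{n1}\quad\text{with } w_0\in\FF{q_0}^\times,
  \qquad\text{and}\qquad x_{S_0}=1.
\]
In particular, the involution $z=h(-1)$ has length at most $L$ by Lemma
\ref{lem:torus}.

\subsection{Generating the Heisenberg group}

\begin{prop}\label{prop:Q}
  We have $\ell_X(Q)\leq40ndL$.
\end{prop}
\begin{proof}
  Let $S$ be good. By Lemma \ref{lem:Q}, the product of involutions
  \[
    y=h_S(-1)\,z=x_S\cdot zx_S^{-1}z
  \]
  lies in $Q$, and $\pi(y)=2\pi(x_S)$. For
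  $\mu\in\FF p^\times\cdot w(S)^{p+1}$, the element
  $h_S(\mu)\,y\,h_S(\mu)^{-1}$ of $Q$ has image $2\mu\,\pi(x_S)$, and
  its length is at most $4L$ by Lemma \ref{lem:torus}. As $p$ is odd,
  every $\FF p$-multiple of
  \[
    v_S=w(S)^{p+1}\pi(x_S)
  \]
  is therefore the image under $\pi$ of an element of length at most
  $4L$.

  Next we show that the vectors $v_S$ with $S$ good span $\pi(Q)$ over
  $\FF p$. The map $\beta(A,B)=w(A)^p\rho(B)$ is biadditive, and Lemma
  \ref{lem:position} shows that for $A\in\mc$,
  \[
    \beta(A,A)=
    \begin{cases}
      w(A)^{p+1}\pi(x_A)&\text{if }w(A)\neq0,\\
      0&\text{if }w(A)=0.
    \end{cases}
  \]
  For any $x\in Q$, the matrix $A=-xE_{n1}x^{-1}$ belongs to $\mc$ and
  has $w(A)=-1$ and $x_A=x$, so $\beta(A,A)=\pi(x)$. By Lemma
  \ref{lem:span}(1), applied to $T$, this vector is an $\FF p$-linear
  combination of the $v_S$ with $S$ good.

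  Since $\dim_{\FF p}\pi(Q)\leq2nd$, it follows that every coset of $R$
  in $Q$ has a representative of length at most $2nd\cdot4L=8ndL$. As
  $R$ is central, Lemma \ref{lem:Q}(3) shows that each element of $R$
  is the commutator of two such representatives. Hence
  $\ell_X(R)\leq32ndL$ and $\ell_X(Q)\leq40ndL$.
\end{proof}

\subsection{Generating the conjugates of the transvection}

Let $\mk=\{1+S:S\in\mc\}$ be the conjugacy class of $t$ in $G$.

\begin{lem}\label{lem:class}
  We have $\ell_X(\mk)\leq4N+3\ell_X(Q)$.
\end{lem}
\begin{proof}
  Let $S\in\mc$. By Lemmas \ref{lem:span}(2) and \ref{lem:position}, we
  can write $gSg^{-1}=w\,xE_{n1}x^{-1}$ with $\ell_X(g)\leq N$,
  $w\in\FF{q_0}^\times$ and $x\in Q$. Since
  $w_0E_{n1}=g_0Tg_0^{-1}$, we get
  \[
    1+S=(g^{-1}xg_0)\Big(1+\frac{w}{w_0}T\Big)(g^{-1}xg_0)^{-1},
  \]
  and the middle factor lies in $R\leq Q$.
\end{proof}

As in \cite{GHS}, the passage from $\mk$ to $G$ is provided by the
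following result.

\begin{thm}[Liebeck--Shalev {\cite[Theorem 1.1]{LS}}]\label{thm:LS}
  If $K$ is a non-trivial conjugacy class of a non-abelian finite
  simple group $\Gamma$, then $K^m=\Gamma$ for some
  $m=O(\log|\Gamma|/\log|K|)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $Z=Z(G)$. By \eqref{eq:conj} we have
  $|\mk|\geq|Q|\geq q^{n-2}$, and $\mk$ maps injectively to $G/Z$
  because its elements are unipotent. As $|G|\leq q^{n^2}$, Theorem
  \ref{thm:LS} gives $\mk^mZ=G$ for some $m=O(n)$. The class $\mk$
  generates the quasisimple group $G$, so by Schreier's lemma $Z$ is
  generated by words of length at most $2m+1$ in $\mk\cup\mk^{-1}$.
  Therefore $\ell_\mk(G)\leq(2m+1)|Z|=O(n^2)$.

  Proposition \ref{prop:Q} and Lemma \ref{lem:class} give
  $\ell_X(\mk)=O(n^5d^3(\log q)^c)$. Since $d=O(\log q)$, we conclude
  that
  \[
    \diam(\Cay(G,X))\leq\ell_X(\mk)\cdot\ell_\mk(G)
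    =O\big(n^7(\log q)^{c+3}\big).\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L.~Babai and \'A.~Seress, \emph{On the diameter of
    permutation groups}, European J. Combin. \textbf{13} (1992),
  231--243.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{Approximate
    subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011),
  774--819.

\bibitem{Dinai} O.~Dinai, \emph{Growth in $\SL_2$ over finite fields},
  J. Group Theory \textbf{14} (2011), 273--297. See also
  arXiv:1001.5069.

\bibitem{Eberhard} S.~Eberhard, \emph{Diameter of classical groups
    generated by transvections}, arXiv:2308.07086.

\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey,
  \emph{Diameter bounds for arbitrary finite groups and applications},
  arXiv:2604.15303.

\bibitem{EMO} A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform
    exponential growth for linear groups}, Invent. Math. \textbf{160}
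  (2005), 1--30.

\bibitem{GHS} M.~Garonzi, Z.~Halasi and G.~Somlai, \emph{On the
    diameter of Cayley graphs of classical groups with generating sets
    containing a transvection}, Israel J. Math. (2024),
  doi:10.1007/s11856-024-2605-1; arXiv:2203.03323.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite groups}, second
  edition, Chelsea, New York, 1980.

\bibitem{Halasi} Z.~Halasi, \emph{Diameter of Cayley graphs of
    $\SL(n,p)$ with generating sets containing a transvection},
  arXiv:2002.10443.

\bibitem{Helfgott} H.~A.~Helfgott, \emph{Growth and generation in
    $\SL_2(\mathbb Z/p\mathbb Z)$}, Ann. of Math. (2) \textbf{167}
  (2008), 601--623.

\bibitem{KS} W.~M.~Kantor and \'A.~Seress, \emph{Black box classical
    groups}, Mem. Amer. Math. Soc. \textbf{149} (2001), no.~708.

\bibitem{LS} M.~W.~Liebeck and A.~Shalev, \emph{Diameters of finite
    simple groups: sharp bounds and applications}, Ann. of Math. (2)
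  \textbf{154} (2001), 383--406.

\bibitem{PS} L.~Pyber and E.~Szab\'o, \emph{Growth in finite simple
    groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016),
  95--146.

\bibitem{Taylor} D.~E.~Taylor, \emph{The geometry of the classical
    groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
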